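\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PL}{{\rm P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short construction of martingale suitable weak solutions]
{A Short Construction of Martingale Suitable Weak Solutions of $3$-D Stochastic Navier-Stokes Equations with Vorticity Bounds}
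\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Dong proved that the $3$-dimensional Navier-Stokes equations with non-linear multiplicative noise have martingale solutions which obey a local energy inequality and, when the initial vorticity is a measure, bounds on the vorticity and its gradient. We give a short proof of this theorem that uses It\^o's formula only in finite dimensions. The solution is the limit of one sequence of stochastic ordinary differential equations, a Fourier-Galerkin scheme with two cut-offs, and the local energy inequality is obtained path by path. The vorticity bounds are separated from the construction. They hold for every weak solution with integrable enstrophy, and they include the weak $L^{4/3}$ endpoint.
\end{abstract}

\maketitle

\section{Introduction}

Global weak solutions of the $3$-dimensional Navier-Stokes equations go back to Leray \cite{Ler34} and Hopf \cite{Hop51}. The partial regularity theory of Scheffer \cite{Sch77} and of Caffarelli, Kohn and Nirenberg \cite{CKN82} applies to the \emph{suitable} ones, which satisfy the energy inequality locally in space and time. Leray's regularization produces suitable solutions. For Hopf's Galerkin method there is a well-known obstruction: the product of a Galerkin solution with a cut-off function leaves the Galerkin space. See \cite{BCI07} for both points. Guermond and Prudhomme \cite{GP05} showed that Fourier-Galerkin schemes do yield suitable solutions when they contain a regularization, such as Leray's, acting on a much coarser scale than the discretization.

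In the stochastic setting, martingale solutions for multiplicative noise were constructed by Flandoli and Gatarek \cite{FG95}. For additive noise, Flandoli and Romito \cite{FR02} and Romito \cite{Rom10} developed a theory of suitable solutions by subtracting the solution of the stochastic Stokes system. Chen and Dong \cite{CD24} treated general non-linear noise, with a local energy inequality for the velocity itself, and they extended the vorticity bounds of Constantin \cite{Con90} to their solutions.

The proof in \cite{CD24} is the only one we know for this result. It first solves the Leray-regularized stochastic PDE by a Galerkin limit and proves moment bounds in every $H^m$. It then applies It\^o's formula at each point $x$ and builds the energy martingale from Riemann sums in $x$. A second limit removes the regularization. That limit uses compact embeddings of fractional Sobolev spaces, uniform integrability of the terms in the energy balance, and the identification of two families of martingales through their quadratic variations.

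In this paper we prove the same theorem without any of these steps. We use a single finite-dimensional scheme, in which the velocity is truncated at frequency $n^2$ and the transporting field at frequency $n$. This separation of scales is the idea of \cite{GP05}. It makes the Galerkin error tend to zero by the energy bound alone, even when tested against a localized solution. For compactness we apply Skorokhod's theorem to the Fourier coefficients, the Brownian motions and the energy, after which Hopf's deterministic argument works on each path. The Brownian motions are kept in the limit, as in \cite{Ben95,DGT11}, so the energy martingale is an explicit It\^o integral.

For the vorticity we do not use the scheme at all. A weak solution has both $\nabla u$ and $\omega=\nabla\times u$ in $L^2_{t,x}$, which is exactly what the commutator estimate of DiPerna and Lions \cite{DL89} requires. Thus Constantin's idea of estimating a convex function of $\omega$ can be applied to the solution directly. Optimizing over a level of $|\omega|$ then gives the weak $L^{4/3}$ bound on $\nabla\omega$, which in the deterministic case is due to Lions \cite{Lio96}; see \cite{VY21} for a refinement. Arguments of DiPerna-Lions type were applied to the vorticity of Leray solutions, for a different purpose, by L\'evy \cite{Lev17}. We claim none of these deterministic ideas as new. Our contribution is to combine them so that the stochastic theorem needs no regularized PDE and no higher-order estimate.

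\subsection{Main results}

Let $\T=\R^3/\mathbb Z^3$ and $\nu>0$. Let $H=L^2_\sigma$ be the space of divergence-free fields in $L^2=L^2(\T;\R^3)$, with norm $\|\cdot\|$, and let $\PL:L^2\to H$ be the Leray projection. Given continuous maps $\varsigma_k:L^2\to L^2$, $k\geq1$, we put $\sigma_k=\PL\varsigma_k$ and study
\begin{equation}\label{SNS}
\left\{\begin{aligned}
&{\rm d}u=\big(\nu\Delta u-\dv(u\otimes u)-\nabla p\big)\dd t+\sum_{k\geq1}\sigma_k(u)\dd B^k,\\
&\dv u=0,\qquad u(0)=u_0\in H,
\end{aligned}\right.
\end{equation}
where $p=(-\Delta)^{-1}\dv\dv(u\otimes u)$. The hypotheses on the noise are those of \cite{CD24}. For a constant $L$,
\begin{align}
&\sum_{k\geq1}\|\varsigma_k(w)\|^2\leq L(1+\|w\|^2),\qquad w\in L^2,\label{growth}\\
&\lim_{N\to\infty}\ \sup_{w\in H}\ \frac{\sum_{k>N}\|\varsigma_k(w)\|^2}{1+\|w\|^2}=0,\label{tails}\\
&\sum_{k\geq1}\|\nabla\times\varsigma_k(w)\|^2\leq L(1+\|\nabla w\|^2),\qquad w\in H^1.\label{curl}
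\end{align}
All three pass to $\sigma_k$, because $\PL$ is a contraction and does not change the curl. We use \eqref{tails} only to know that $\sigma=(\sigma_k)_k:H\to\ell^2(H)$ is continuous, being a locally uniform limit of its finite truncations.

\begin{remark}\label{rem:proj}
In \cite{CD24} the equation is written with $\varsigma_k$ in place of $\sigma_k$, with the same formula for $p$ and with arbitrary smooth test fields. Testing with gradients shows that any solution in that sense satisfies $\varsigma_k(u)=\sigma_k(u)$ almost everywhere. For instance, there is no such solution if $\varsigma_1\equiv\nabla f\neq0$. So that formulation presupposes solenoidal noise, and for solenoidal noise it is \eqref{SNS}. For other noise the projection is necessary.
\end{remark}

\begin{definition}\label{def:weak}
A martingale weak solution of \eqref{SNS} on $[0,T]$ consists of a stochastic basis $(\Omega,\mathscr F,\{\mathscr F_t\},\Prob)$, independent $\{\mathscr F_t\}$-Brownian motions $B^k$, and a progressively measurable $H$-valued process $u$, with the following properties. Almost every path of $u$ lies in $C([0,T];L^2_w)\cap L^2(0,T;H^1)$. For each $\phi\in C^\infty(\T;\R^3)$, almost surely for all $t\in[0,T]$,
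\begin{equation}\label{weak}
\la u(t),\phi\ra=\la u_0,\phi\ra+\int_0^t\Big(\la u,\nu\Delta\phi+u\cdot\nabla\phi\ra+\la p,\dv\phi\ra\Big)\dd s+\mathbf M_t(\phi),
\end{equation}
where $\mathbf M_t(\phi)=\sum_k\int_0^t\la\sigma_k(u),\phi\ra\dd B^k$.
\end{definition}

Write $Q=(0,T)\times\T$. For $\varphi\in C_c^\infty(Q)$ set
\begin{align*}
\mathcal E_t(u;\varphi)&=\int_\T|u(t)|^2\varphi(t)\dd x+2\nu\int_0^t\!\!\int_\T|\nabla u|^2\varphi\dd x\dd s\\
&\quad-\int_0^t\!\!\int_\T\Big(|u|^2(\partial_t\varphi+\nu\Delta\varphi)+(|u|^2+2p)\,u\cdot\nabla\varphi\Big)\dd x\dd s,\\
\mathbf N_t(\varphi)&=2\sum_k\int_0^t\la\sigma_k(u),\varphi u\ra\dd B^k.
\end{align*}

\begin{definition}\label{def:suitable}
A martingale weak solution is suitable if, for each non-negative $\varphi\in C_c^\infty(Q)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{LEI}
\mathcal E_t(u;\varphi)\leq\sum_k\int_0^t\!\!\int_\T|\sigma_k(u)|^2\varphi\dd x\dd s+\mathbf N_t(\varphi).
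\end{equation}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{growth} and \eqref{tails}, and let $u_0\in H$ and $T>0$. Then \eqref{SNS} has a martingale suitable weak solution on $[0,T]$ such that:
\begin{itemize}
\item[i)] $u\in L^r\big(\Omega;L^\infty(0,T;L^2)\big)\cap L^2\big(\Omega;L^2(0,T;H^1)\big)$ for every $r\in[1,\infty)$;
\item[ii)] almost surely, $u\in C([0,T];L^2_w)\cap L^{10/3}(Q)$ and $p\in L^{5/3}(Q)$.
\end{itemize}
Suppose also that \eqref{curl} holds and that $\omega_0=\nabla\times u_0$ is a finite measure. Then $\omega=\nabla\times u$ satisfies, for every $0<\delta\leq1/2$,
\begin{equation}\label{vort}
\operatorname*{ess\,sup}_{t\in[0,T]}\E\|\omega(t)\|_{L^1}+\E\int_Q|\nabla\omega|^{\frac4{3+\delta}}\dd x\dd t\leq\frac C\delta,
\end{equation}
where $C$ depends only on $\|u_0\|$, $\|\omega_0\|_{var}$, $T$, $\nu$ and $L$.
\end{theorem}

\begin{remark}\label{rem:compare}
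The definitions in \cite{CD24} are phrased through martingales and expectations, and the solution above satisfies them. Weak continuity in $L^2$ gives $u\in C([0,T];H^{-1})$. By i) and \eqref{growth}, $\mathbf M(\phi)$ and $\mathbf N(\varphi)$ are continuous square-integrable martingales, with quadratic variations
\[
\sum_k\int_0^t\la\sigma_k(u),\phi\ra^2\dd s\qquad\text{and}\qquad4\sum_k\int_0^t\la\sigma_k(u),\varphi u\ra^2\dd s.
\]
By i) and \eqref{interp} below, $|u|^3+|p|^{3/2}$ is integrable on $\Omega\times Q$. Hence every term in \eqref{LEI} is integrable, and we may multiply \eqref{LEI} by any non-negative $\xi\in L^\infty(\Omega)$ and take expectations. With Remark \ref{rem:proj}, this gives the main theorem \cite[Theorem 1.1]{CD24} for $t=T$, and the inequality of \cite[Theorem 1.2]{CD24} for general $t$.
\end{remark}

\subsection{Notations}

We write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\T)$, and we use $\|\cdot\|$ also for the norm of $\ell^2(H)$. The space $L^2_w$ is $L^2$ with its weak topology, and $\|\cdot\|_{var}$ is the total variation norm. The notation $a\lesssim b$ means $a\leq Cb$ with a constant independent of the approximation parameters.

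Let $\Pi_m$ be the orthogonal projection onto the Fourier modes $j\in\mathbb Z^3$ with $|j|\leq m$. It commutes with $\PL$ and with derivatives. By Parseval's identity and the Cauchy-Schwarz inequality,
\begin{equation}\label{bern}
\|(I-\Pi_m)w\|\leq m^{-1}\|\nabla w\|,\qquad\|\Pi_mw\|_{L^\infty}\lesssim m^{3/2}\|w\|.
\end{equation}
H\"older's inequality and the embedding $H^1\subset L^6$ give
\begin{equation}\label{interp}
\|w\|_{L^{10/3}}^{10/3}\lesssim\|w\|^{4/3}\|w\|_{H^1}^2,\qquad
\|w\|_{L^3}^3\lesssim\|w\|^{3/2}\|w\|_{H^1}^{3/2}\lesssim\|w\|^6+\|w\|_{H^1}^2.
\end{equation}
The operator $(-\Delta)^{-1}\dv\dv$ is bounded on $L^s(\T)$ for $1<s<\infty$ (Calder\'on-Zygmund). Finally, $\{\phi_i\}$ is an orthonormal basis of $H$ made of real trigonometric fields, each with a single pair of frequencies $\pm j$.

\subsection{Organization of the Paper}

Section \ref{sec:main} introduces the scheme, states three propositions and deduces Theorem \ref{main} from them. The propositions are proved in Section \ref{sec:props}.

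\section{Main Idea and Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Main ideas and propositions}

For $n\geq1$ consider the following stochastic differential equation in the finite-dimensional space $H_n=\Pi_{n^2}H$:
\begin{equation}\label{scheme}
\left\{\begin{aligned}
&{\rm d}u_n=\big(\nu\Delta u_n-\Pi_{n^2}\PL(v_n\cdot\nabla u_n)\big)\dd t+\sum_kg_{n,k}\dd B_n^k,\qquad u_n(0)=\Pi_{n^2}u_0,\\
&v_n=\Pi_nu_n,\qquad g_{n,k}=\mathbf 1_{\{k\leq n\}}\Pi_{n^2}\sigma_k(u_n).
\end{aligned}\right.
\end{equation}
Here $B_n=(B_n^k)_{k\geq1}$ is a sequence of independent Brownian motions, of which only the first $n$ act. We write $g_n=(g_{n,k})_k$ and
\[
K_n=\sup_{t\leq T}\|u_n(t)\|^2+\int_0^T\|\nabla u_n\|^2\dd t.
\]

\begin{proposition}\label{prop:bounds}
Assume \eqref{growth}. Equation \eqref{scheme} has a solution on $[0,T]$, on some stochastic basis. For all $r\geq1$, $i\geq1$ and $s,t\in[0,T]$,
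\begin{equation}\label{bounds}
\E\sup_{t\leq T}\|u_n(t)\|^r\leq C_r,\qquad\E K_n\leq C,\qquad\E\la u_n(t)-u_n(s),\phi_i\ra^4\leq C_i'|t-s|^2.
\end{equation}
Apart from the indicated indices, the constants depend only on $\|u_0\|$, $T$, $\nu$ and $L$.
\end{proposition}

To compare \eqref{scheme} with \eqref{SNS}, introduce the pressure and the Galerkin error,
\[
p_n=(-\Delta)^{-1}\dv\dv(v_n\otimes u_n),\qquad e_n=(I-\Pi_{n^2})\PL(v_n\cdot\nabla u_n).
\]
Since $\PL(v_n\cdot\nabla u_n)=v_n\cdot\nabla u_n+\nabla p_n$, the scheme reads
\begin{equation}\label{scheme2}
{\rm d}u_n=\big(\nu\Delta u_n-v_n\cdot\nabla u_n-\nabla p_n+e_n\big)\dd t+\sum_kg_{n,k}\dd B_n^k.
\end{equation}
The reason for having two cut-offs is the following consequence of \eqref{bern}. For every $w\in H^1$,
\begin{equation}\label{key}
|\la e_n,w\ra|\leq\|v_n\|_{L^\infty}\|\nabla u_n\|\,\|(I-\Pi_{n^2})w\|\lesssim n^{-1/2}\|u_n\|\,\|\nabla u_n\|\,\|\nabla w\|.
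\end{equation}
So the error is small against any field with bounded enstrophy, and in particular against $\varphi u_n$.

\begin{proposition}\label{prop:LEE}
Let $\varphi\in C_c^\infty(Q)$. Every solution of \eqref{scheme} satisfies, almost surely for all $t\in[0,T]$,
\begin{equation}\label{LEE}
\begin{aligned}
&\int_\T|u_n(t)|^2\varphi(t)\dd x+2\nu\int_0^t\!\!\int_\T|\nabla u_n|^2\varphi\dd x\dd s\\
&\quad=\int_0^t\!\!\int_\T\Big(|u_n|^2(\partial_t\varphi+\nu\Delta\varphi)+\big(|u_n|^2v_n+2p_nu_n\big)\cdot\nabla\varphi+\sum_k|g_{n,k}|^2\varphi\Big)\dd x\dd s\\
&\qquad+2\sum_k\int_0^t\la g_{n,k},\varphi u_n\ra\dd B_n^k+\mathcal R_n(t),
\end{aligned}
\end{equation}
where $\sup_{t\leq T}|\mathcal R_n(t)|\leq C(\varphi,T)\,n^{-1/2}K_n^{3/2}$.
\end{proposition}

The third proposition concerns arbitrary weak solutions, suitable or not. Let $\mu=\Prob\otimes{\rm d}t\otimes{\rm d}x$ on $\Omega\times Q$.

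\begin{proposition}\label{prop:vort}
Assume \eqref{growth} and \eqref{curl}. Let $u$ be any martingale weak solution of \eqref{SNS} with
\[
A:=1+\|\omega_0\|_{var}+\E\int_0^T\big(1+\|\nabla u\|^2\big)\dd t<\infty.
\]
Then $\nabla\omega\in L^1(\mu)$ and, with $C=C(\nu,L)$ and for all $0<\delta<1$,
\begin{equation}\label{vort2}
\E\sup_{t\leq T}\|\omega(t)\|_{var}+\sup_{\lambda>0}\lambda^{4/3}\mu\big(|\nabla\omega|>\lambda\big)\leq CA,\qquad
\int|\nabla\omega|^{\frac4{3+\delta}}\dd\mu\leq\frac{CA}\delta.
\end{equation}
\end{proposition}

\subsection{Existence of martingale suitable weak solutions}

Besides basic stochastic calculus, we use three classical facts from probability.
\begin{itemize}
\item[(a)] A finite-dimensional It\^o equation with continuous coefficients and a deterministic initial value has a solution, on some stochastic basis, up to an explosion time \cite[Chapter IV, Theorem 2.3]{IW89}.
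\item[(b)] Continuous real processes $X_n$ with $\sup_n\E|X_n(0)|<\infty$ and $\E|X_n(t)-X_n(s)|^4\leq C|t-s|^2$ have tight laws on $C[0,T]$ \cite[Problem 2.4.11]{KS91}.
\item[(c)] A tight sequence of laws on a Polish space has a subsequence that is realized by almost surely convergent random variables on one probability space (Prokhorov and Skorokhod, \cite[Chapter I, \S2]{IW89}).
\end{itemize}
We also need a standard lemma on It\^o integrals; compare \cite{Ben95} and \cite[Lemma 2.1]{DGT11}. We include its proof. Write $\int f\dd B=\sum_k\int f_k\dd B^k$, and let $|\cdot|_T$ be the norm of $L^2(0,T;\ell^2)$.

\begin{lemma}\label{lem:ito}
On one probability space, let $B_n$ and $B$ be sequences of independent Brownian motions for filtrations $\{\mathscr F^n_t\}$ and $\{\mathscr F_t\}$. Let $f_n$ and $f$ be progressively measurable for the respective filtrations, with paths in $L^2(0,T;\ell^2)$. Suppose that almost surely $|f_n-f|_T\to0$ and $B_n^k\to B^k$ in $C[0,T]$ for each $k$. Then $\int_0^\cdot f_n\dd B_n\to\int_0^\cdot f\dd B$ in $C[0,T]$, in probability.
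\end{lemma}

\begin{proof}
Divide $[0,T]$ into $j$ equal intervals. Define $A_jf$ by discarding the components $k>j$ and replacing $f$, on each interval, by its average over the preceding one (by zero on the first). The operators $A_j$ preserve adaptedness and are contractions of $L^2(0,T;\ell^2)$. They converge strongly to the identity, as one checks on continuous functions with finitely many components.

For fixed $j$, the integral $\int_0^\cdot A_jf_n\dd B_n$ is a finite sum of averages times Brownian increments. It therefore converges uniformly to $\int_0^\cdot A_jf\dd B$, almost surely. Next, stopping and Doob's inequality give, for any integrand $h$ and any $\varepsilon,\eta>0$,
\[
\Prob\Big(\sup_{t\leq T}\Big|\int_0^th\dd B\Big|>\varepsilon\Big)\leq\frac{\eta^2}{\varepsilon^2}+\Prob\big(|h|_T\geq\eta\big),
\]
and likewise for $B_n$. Apply this to $f_n-A_jf_n$ and to $f-A_jf$. Since $|f_n-A_jf_n|_T\to|f-A_jf|_T$ almost surely,
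\[
\limsup_n\Prob\Big(\sup_{t\leq T}\Big|\int_0^tf_n\dd B_n-\int_0^tf\dd B\Big|>3\varepsilon\Big)\leq\frac{2\eta^2}{\varepsilon^2}+2\,\Prob\big(|f-A_jf|_T\geq\eta\big).
\]
Let $j\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]\

\smallskip\noindent{\bf$\bullet$ I. Tightness and pathwise compactness.}
By \eqref{bounds}, fact (b) and Markov's inequality, each coordinate of
\[
\Big(\big(\la u_n,\phi_i\ra\big)_{i\geq1},\ (B_n^k)_{k\geq1},\ K_n\Big)\in C[0,T]^{\mathbb N}\times C[0,T]^{\mathbb N}\times\R
\]
has tight laws. Hence so does the whole vector. By (c), after passing to a subsequence and to copies on a common probability space, we may assume that it converges almost surely. We keep the notation, and call $B=(B^k)_k$ the limit of $B_n$.

The copies still solve \eqref{scheme}, in the augmented filtration generated by $(u_n,B_n)$. Indeed, the independence of the increments of $B_n$ after time $t$ from $(u_n,B_n)|_{[0,t]}$ depends only on the joint law. So does the equation, because It\^o integrals of continuous integrands are limits in probability of Riemann sums.

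Fix a sample point at which convergence holds. Then $K:=\sup_nK_n<\infty$. Thus $u_n$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$, and its coordinates converge uniformly in time. It follows that there is $u\in C([0,T];L^2_w)\cap L^2(0,T;H^1)$, with values in $H$, such that
\begin{equation}\label{weakconv}
u_n(t)\rightharpoonup u(t)\ \text{ in }H\text{ for every }t,\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,T;H^1),
\end{equation}
and $\Pi_mu_n\to\Pi_mu$ in $C([0,T];H)$ for each $m$. By \eqref{bern},
\[
\|u_n-u\|_{L^2(Q)}\leq\|\Pi_m(u_n-u)\|_{L^2(Q)}+2m^{-1}K^{1/2},\qquad\|u_n-v_n\|_{L^2(Q)}\leq n^{-1}K^{1/2}.
\]
So $u_n$ and $v_n$ both tend to $u$ in $L^2(Q)$. By \eqref{interp} they are bounded in $L^{10/3}(Q)$. Interpolation and the Calder\'on-Zygmund bound now give ii) and
\begin{equation}\label{strong}
u_n\to u\ \text{ and }\ v_n\to u\ \text{ in }L^3(Q),\qquad p_n\to p\ \text{ in }L^{3/2}(Q).
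\end{equation}

Next, $g_n=S_n\sigma(u_n)$, where the $S_n$ are orthogonal projections of $\ell^2(H)$ that converge strongly to the identity. Hence
\[
\|g_n-\sigma(u)\|\leq\|\sigma(u_n)-\sigma(u)\|+\|(S_n-I)\sigma(u)\|.
\]
The right side tends to zero in measure on $[0,T]$, because $\sigma$ is continuous. It is bounded by \eqref{growth}. Therefore
\begin{equation}\label{noise}
g_n\to\sigma(u)\ \text{ in }L^2\big(0,T;\ell^2(H)\big).
\end{equation}

\smallskip\noindent{\bf$\bullet$ II. Existence of martingale weak solutions.}
Let $\{\mathscr F_t\}$ be the augmented filtration generated by $(u,B)$. The process $u$ is progressively measurable, since its coordinates are continuous and adapted. Independence is preserved under limits, so the increments of $B$ after time $t$ are independent of $(u,B)|_{[0,t]}$. Thus the $B^k$ are independent $\{\mathscr F_t\}$-Brownian motions. By \eqref{weakconv}, \eqref{bounds} and Fatou's lemma,
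\begin{equation}\label{limitbounds}
\E\sup_{t\leq T}\|u(t)\|^r\leq C_r,\qquad\E\int_0^T\|\nabla u\|^2\dd t\leq C.
\end{equation}
This proves i).

Testing \eqref{scheme2} with $\phi\in C^\infty(\T;\R^3)$ gives
\begin{align*}
\la u_n(t),\phi\ra&=\la\Pi_{n^2}u_0,\phi\ra+\int_0^t\Big(\la u_n,\nu\Delta\phi+v_n\cdot\nabla\phi\ra+\la p_n,\dv\phi\ra+\la e_n,\phi\ra\Big)\dd s\\
&\quad+\sum_k\int_0^t\la g_{n,k},\phi\ra\dd B_n^k.
\end{align*}
The term with $e_n$ vanishes in the limit by \eqref{key}. The It\^o integral converges in probability by \eqref{noise} and Lemma \ref{lem:ito}. The other terms converge almost surely by \eqref{weakconv} and \eqref{strong}. We obtain \eqref{weak} for each $t$, and then for all $t$ by continuity.

\smallskip\noindent{\bf$\bullet$ III. Derivation of the local energy inequality.}
The solution is now fixed. Let $0\leq\varphi\in C_c^\infty(Q)$. By \eqref{strong}, \eqref{noise} and the bound $K<\infty$, almost surely
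\[
\big(\la g_{n,k},\varphi u_n\ra\big)_k\to\big(\la\sigma_k(u),\varphi u\ra\big)_k\ \text{ in }L^2(0,T;\ell^2).
\]
By Lemma \ref{lem:ito}, the stochastic term in \eqref{LEE} converges to $\mathbf N(\varphi)$ uniformly in $t$, almost surely along a subsequence. The space-time integral on the right of \eqref{LEE} converges uniformly in $t$ by \eqref{strong} and \eqref{noise}. Also $\mathcal R_n\to0$ uniformly, because $K<\infty$. Finally, since $\varphi\geq0$, both terms on the left of \eqref{LEE} are lower semicontinuous under \eqref{weakconv}, for every $t$. This proves \eqref{LEI}.

\smallskip\noindent{\bf$\bullet$ IV. Vorticity bounds.}
Under the additional assumptions, \eqref{limitbounds} bounds the quantity $A$ in Proposition \ref{prop:vort}. For almost every $t$ we have $\omega(t)\in L^2$ almost surely, and then $\|\omega(t)\|_{L^1}=\|\omega(t)\|_{var}$. So \eqref{vort} follows from \eqref{vort2}.
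\end{proof}

\begin{remark}
Step III also gives the a.e.\ super-martingale property of \cite[Theorem 1.3]{CD24}, a notion due to \cite{FR08}. Work along the subsequence chosen there. By Fatou's lemma, almost surely $\liminf_n\|u_n(s)-u(s)\|=0$ for almost every $s$. Subtract \eqref{LEE} at such a time $s$ from \eqref{LEE} at $t\geq s$, and pass to the limit along a subsequence that realizes this lower limit. For $X_t=\mathcal E_t(u;\varphi)-\sum_k\int_0^t\int_\T|\sigma_k(u)|^2\varphi\dd x\dd\tau$ we get $X_t-X_s\leq\mathbf N_t(\varphi)-\mathbf N_s(\varphi)$. By Fubini's theorem, $\E(X_t-X_s\,|\,\mathscr F_s)\leq0$ for almost every $s$ and all $t\geq s$.
\end{remark}

\section{Proof of Propositions \ref{prop:bounds}, \ref{prop:LEE} and \ref{prop:vort}}\label{sec:props}

\subsection{Energy estimates for the scheme}

\begin{proof}[\bf Proof of Proposition \ref{prop:bounds}]
The coefficients of \eqref{scheme} are continuous, so by (a) there is a solution up to an explosion time. We add the unused Brownian motions on a product space. Put $Y=1+\|u_n\|^2$, so that $\|g_n\|^2\leq LY$. Since $\dv v_n=0$, we have $\la v_n\cdot\nabla u_n,u_n\ra=0$, and It\^o's formula gives
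\begin{equation}\label{energy}
{\rm d}Y+2\nu\|\nabla u_n\|^2\dd t=\|g_n\|^2\dd t+2\sum_k\la g_{n,k},u_n\ra\dd B_n^k.
\end{equation}
For $a\geq1$, the drift of $Y^a$ is therefore at most $\big(aL+2a(a-1)L\big)Y^a\leq2a^2LY^a$. Let $\tau_\lambda$ be the first time that $Y\geq\lambda$. Then $e^{-2a^2Lt}Y^a_t$, stopped at $\tau_\lambda$, is a super-martingale, and so
\[
\Prob(\tau_\lambda\leq T)\leq e^{2a^2LT}\big(1+\|u_0\|^2\big)^a\lambda^{-a},\qquad\lambda>0.
\]
This excludes explosion. As $a$ is arbitrary, it also bounds every moment of $\sup_{t\leq T}Y_t$. The stochastic integral in \eqref{energy} is then a martingale, and taking expectations bounds $\E\int_0^T\|\nabla u_n\|^2\dd t$.

It remains to estimate the increments. Either $\phi_i$ is orthogonal to $H_n$, and then $\la u_n,\phi_i\ra=0$, or $\phi_i\in H_n$ and
\[
{\rm d}\la u_n,\phi_i\ra=\la u_n,\nu\Delta\phi_i+v_n\cdot\nabla\phi_i\ra\dd t+\sum_k\la g_{n,k},\phi_i\ra\dd B_n^k.
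\]
The drift is at most $C(i,\nu)Y$ in absolute value, and $\sum_k\la g_{n,k},\phi_i\ra^2\leq LY$. The Burkholder-Davis-Gundy inequality and the moment bounds on $Y$ give the last estimate in \eqref{bounds}.
\end{proof}

\subsection{Local energy balance for the scheme}

\begin{proof}[\bf Proof of Proposition \ref{prop:LEE}]
The function $(t,w)\mapsto\int_\T|w|^2\varphi(t)\dd x$ is smooth on $[0,T]\times H_n$. By It\^o's formula and \eqref{scheme2},
\begin{align*}
{\rm d}\int_\T|u_n|^2\varphi\dd x
&=\int_\T\Big(|u_n|^2\partial_t\varphi+\sum_k|g_{n,k}|^2\varphi\Big)\dd x\dd t+2\sum_k\la g_{n,k},\varphi u_n\ra\dd B_n^k\\
&\quad+2\la\nu\Delta u_n-v_n\cdot\nabla u_n-\nabla p_n+e_n,\varphi u_n\ra\dd t.
\end{align*}
All fields here are trigonometric polynomials, and $u_n$, $v_n$ are divergence-free. Integration by parts gives
\begin{align*}
2\la\Delta u_n,\varphi u_n\ra&=\int_\T\big(|u_n|^2\Delta\varphi-2|\nabla u_n|^2\varphi\big)\dd x,\\
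-2\la v_n\cdot\nabla u_n+\nabla p_n,\varphi u_n\ra&=\int_\T\big(|u_n|^2v_n+2p_nu_n\big)\cdot\nabla\varphi\dd x.
\end{align*}
Since $\varphi(0)=0$, this is \eqref{LEE} with $\mathcal R_n(t)=2\int_0^t\la e_n,\varphi u_n\ra\dd s$. The bound on $\mathcal R_n$ follows from \eqref{key} and $\|\nabla(\varphi u_n)\|\leq C(\varphi)\|u_n\|_{H^1}$.
\end{proof}

\subsection{Vorticity bounds for weak solutions}

\begin{proof}[\bf Proof of Proposition \ref{prop:vort}]
Fix a Schwartz function $\rho\geq0$ on $\R^3$ with integral $1$ and compactly supported Fourier transform. One may take $\rho=c\chi^2$, with $\widehat\chi\in C_c^\infty$ real, even and non-zero. Put $\rho_m(y)=m^3\rho(my)$ and, for periodic $f$,
\[
f_m=\int_{\R^3}\rho_m(y)f(\cdot-y)\dd y.
\]
The map $f\mapsto f_m$ is an approximate identity and a contraction on every $L^s(\T)$ and on measures. Its range is a finite-dimensional space of trigonometric polynomials. Below, $C$ depends only on $\nu$ and $L$.

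\smallskip\noindent{\bf$\bullet$ I. The mollified vorticity equation.}
For divergence-free $u\in H^1$ we have $\nabla\times\dv(u\otimes u)=\partial_i(u^i\omega)-\omega\cdot\nabla u$ in distributions, by density of smooth fields. So \eqref{weak} shows that $\omega_m$ is a finite-dimensional It\^o process with
\[
{\rm d}\omega_m=\big(\nu\Delta\omega_m-u\cdot\nabla\omega_m+F\big)\dd t+\sum_kh_k\dd B^k,
\]
where $h_k=(\nabla\times\sigma_k(u))_m$ and $F=(\omega\cdot\nabla u)_m+u\cdot\nabla\omega_m-\partial_i(u^i\omega)_m$. Explicitly,
\[
F(x)=(\omega\cdot\nabla u)_m(x)+\int_{\R^3}\Big[\nabla\rho_m(y)\cdot\big(u(x)-u(x-y)\big)\Big]\omega(x-y)\dd y.
\]
Now $\|u-u(\cdot-y)\|\leq|y|\,\|\nabla u\|$, and $\int|y|\,|\nabla\rho_m(y)|\dd y$ does not depend on $m$. By the Cauchy-Schwarz inequality and \eqref{curl}, for almost every $t$,
\begin{equation}\label{sources}
\|F\|_{L^1}\leq C\|\nabla u\|^2,\qquad\sum_k\|h_k\|^2\leq L\big(1+\|\nabla u\|^2\big).
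\end{equation}

\smallskip\noindent{\bf$\bullet$ II. A convex function of the vorticity.}
For $R\geq1$ let $q(z)=\sqrt{R^2+|z|^2}-R$ on $\R^3$, with gradient $q'$ and Hessian $q''$. The eigenvalues of $q''(z)$ are $(R^2+|z|^2)^{-1/2}$ and $R^2(R^2+|z|^2)^{-3/2}$. Hence
\[
\max(|z|-R,0)\leq q(z)\leq|z|,\qquad|q'|\leq1,\qquad\frac{\mathbf 1_{\{|z|\leq R\}}}{3R}\,I\leq q''(z)\leq I.
\]
Apply It\^o's formula to $\int_\T q(\omega_m)\dd x$. The transport term is $\int_\T u\cdot\nabla[q(\omega_m)]\dd x=0$. The viscous term is $-\nu\sum_i\int_\T\partial_i\omega_m\cdot q''(\omega_m)\partial_i\omega_m\dd x$. The contribution of $F$ is at most $\|F\|_{L^1}$, and the It\^o correction is at most $\frac12\sum_k\|h_k\|^2$. By \eqref{sources},
\[
\int_\T q(\omega_m(t))\dd x+\frac\nu{3R}\int_0^t\!\!\int_{\{|\omega_m|\leq R\}}|\nabla\omega_m|^2\dd x\dd s
\leq\|\omega_0\|_{var}+C\int_0^t\big(1+\|\nabla u\|^2\big)\dd s+Z_t,
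\]
where $Z_t=\sum_k\int_0^t\la q'(\omega_m),h_k\ra\dd B^k$. Since $\E Z_T^2\leq LA$ and $A\geq1$, Doob's inequality gives $\E\sup_t|Z_t|\leq CA$. Taking $R=1$ for the first term and general $R\geq1$ for the second, we find
\begin{equation}\label{levels}
\E\sup_{t\leq T}\|\omega_m(t)\|_{L^1}\leq CA,\qquad\int_{\{|\omega_m|\leq R\}}|\nabla\omega_m|^2\dd\mu\leq CAR.
\end{equation}

\smallskip\noindent{\bf$\bullet$ III. Choice of the level and passage to the limit.}
We have $\int|\omega_m|^2\dd\mu\leq CA$. For $\lambda\geq1$, Chebyshev's inequality and \eqref{levels} with $R=\lambda^{2/3}$ give
\begin{equation}\label{weaktype}
\begin{aligned}
\mu\big(|\nabla\omega_m|>\lambda\big)&\leq\mu\big(|\omega_m|>R\big)+\mu\big(|\omega_m|\leq R,\ |\nabla\omega_m|>\lambda\big)\\
&\leq CA\big(R^{-2}+R\lambda^{-2}\big)=2CA\lambda^{-4/3}.
\end{aligned}
\end{equation}
A bound of this form is trivial for $\lambda<1$, since $\mu$ has total mass $T\leq A$. For $s=4/(3+\delta)\in(1,4/3)$ it follows that
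\[
\int|\nabla\omega_m|^s\dd\mu\leq T+CA\int_1^\infty s\lambda^{s-1-4/3}\dd\lambda=T+\frac{3CA}\delta.
\]
As $m\to\infty$ we have $\omega_m\to\omega$ in $L^2(\mu)$. By reflexivity of $L^s(\mu)$, $\nabla\omega\in L^s(\mu)$ with the same bound. Then $\nabla\omega_m=(\nabla\omega)_m\to\nabla\omega$ in $L^s(\mu)$, so \eqref{weaktype} holds for $\nabla\omega$ too. Finally, $\omega_m(t)\to\omega(t)$ in distributions for every $t$. Hence
\[
\sup_{t\leq T}\|\omega(t)\|_{var}\leq\liminf_m\,\sup_{t\leq T}\|\omega_m(t)\|_{L^1},
\]
and Fatou's lemma with \eqref{levels} completes the proof of \eqref{vort2}.
\end{proof}

\begin{thebibliography}{CKN82}

\bibitem[BCI07]{BCI07} A. Biryuk, W. Craig and S. Ibrahim, Construction of suitable weak solutions of the Navier-Stokes equations, \emph{Contemp. Math.} 429 (2007), 1--18.

\bibitem[Ben95]{Ben95} A. Bensoussan, Stochastic Navier-Stokes equations, \emph{Acta Appl. Math.} 38 (1995), 267--304.

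\bibitem[CD24]{CD24} W. Chen and Z. Dong, Martingale suitable weak solutions of $3$-D stochastic Navier-Stokes equations with vorticity bounds, arXiv preprint, February 2024.

\bibitem[CKN82]{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem[Con90]{Con90} P. Constantin, Navier-Stokes equations and area of interfaces, \emph{Comm. Math. Phys.} 129 (1990), 241--266.

\bibitem[DGT11]{DGT11} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Physica D} 240 (2011), 1123--1144.

\bibitem[DL89]{DL89} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem[FG95]{FG95} F. Flandoli and D. Gatarek, Martingale and stationary solutions for stochastic Navier-Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995), 367--391.

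\bibitem[FR02]{FR02} F. Flandoli and M. Romito, Partial regularity for the stochastic Navier-Stokes equations, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2207--2241.

\bibitem[FR08]{FR08} F. Flandoli and M. Romito, Markov selections for the 3D stochastic Navier-Stokes equations, \emph{Probab. Theory Related Fields} 140 (2008), 407--458.

\bibitem[GP05]{GP05} J.-L. Guermond and S. Prudhomme, On the construction of suitable solutions to the Navier-Stokes equations and questions regarding the definition of large eddy simulation, \emph{Physica D} 207 (2005), 64--78.

\bibitem[Hop51]{Hop51} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, \emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem[IW89]{IW89} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem[KS91]{KS91} I. Karatzas and S. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

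\bibitem[Ler34]{Ler34} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem[L\'ev17]{Lev17} G. L\'evy, On an anisotropic Serrin criterion for weak solutions of the Navier-Stokes equations, arXiv:1702.02814.

\bibitem[Lio96]{Lio96} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem[Rom10]{Rom10} M. Romito, Existence of martingale and stationary suitable weak solutions for a stochastic Navier-Stokes system, \emph{Stochastics} 82 (2010), 327--337.

\bibitem[Sch77]{Sch77} V. Scheffer, Hausdorff measure and the Navier-Stokes equations, \emph{Comm. Math. Phys.} 55 (1977), 97--112.

\bibitem[VY21]{VY21} A. Vasseur and J. Yang, Second derivatives estimate of suitable solutions to the 3D Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 683--727.

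\end{thebibliography}

\end{document}
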